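\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A Polynomial Bound for the Singular Moduli in a Linear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18 (primary), 11G15, 11G50, 14G35}

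\begin{document}

\begin{abstract}
We show that at most $n^{c}$ singular moduli occur in the solutions, in distinct singular moduli, of a linear equation with $n$ non-zero complex coefficients. Here $c$ is absolute and effective. Consequently, every coordinate of an isolated special point on a linear subvariety $L\subseteq Y(1)^n$ has degree at most $(\dim L+1)^c$ over any field of definition of $L$. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Bilu and K\"uhne \cite{BK} made the Andr\'e-Oort conjecture effective for linear subvarieties $L$ of $Y(1)^n=\IA^n$. Suppose that $L$ is defined over a normal number field $N$ and has height $H(L)$. Let $P\in L$ be a special point that is isolated, meaning that it lies on no positive-dimensional special subvariety of $L$. Their theorem bounds the discriminant $\Delta$ of each coordinate of $P$ by
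\[
|\Delta|^{1/2}\leq 480n^264^n[N:\IQ]^3\log H(L)+(2n)^{O(n)}[N:\IQ]^4 .
\]
In this article we prove a stronger statement, which makes sense over every field: each coordinate of $P$ has degree over $N$ bounded by a fixed power of $\dim L+1$.

Bounds independent of $H(L)$ follow ineffectively from Pila's theorem \cite{Pila}, and Scanlon's automatic uniformity \cite{Sca} bounds the number of isolated special points by some function of $n$. After partial results of Binyamini \cite{Bin} and Fowler \cite{F1}, Fowler \cite{F2} obtained the explicit bound $|\Delta|^{1/2}\leq\exp(10^{33+13n}([N:\IQ]!)^{12})$ for hyperplanes. Both sources of ineffectivity in the point-counting method have now been removed (see \cite{Pila26}). That method treats the dimension as fixed, whereas the dependence on the dimension is our main concern.

We state our result for all maximal special subvarieties of $L$; the isolated special points are those of dimension zero. The discriminant of a singular modulus $x$ is denoted by $\Delta(x)$.

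\begin{theorem}\label{thm:main}
There are effective absolute constants $c_1,c_2$ with the following property. Let $N$ be any subfield of $\IC$, let $L\subseteq Y(1)^n$ be a linear subvariety defined over $N$, and put $k=\dim L+1$. If a coordinate is constant, with value $x$, on a maximal special subvariety of $L$, then
\[
[N(x):N]\leq k^{c_1}.
\]
In particular, if $N$ is a number field, then
\begin{equation}\label{eq:disc}
|\Delta(x)|^{1/2}\leq c_2\,k^{c_1+1}\,[N:\IQ]\log\log(3[N:\IQ]).
\end{equation}
\end{theorem}

The dependence on $[N:\IQ]$ in (\ref{eq:disc}) is best possible, including the double logarithm. Polynomial growth in $k$ is unavoidable, since examples show that $c_1\geq 2$. We have not determined the best exponent, and the one given by our proof is large. For discriminants over number fields, Section \ref{sec:proof} places it between $2$ and $3$, up to logarithmic factors.

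Theorem \ref{thm:main} follows from a statement in which no field appears.

\begin{theorem}\label{thm:count}
Let $a_1,\dots,a_n\in\IC^\times$ and $b\in\IC$. There is a set of at most $n^{c_1}$ singular moduli that contains every entry of every solution of
\begin{equation}\label{eq:linear}
a_1x_1+\dots+a_nx_n=b
\end{equation}
in pairwise distinct singular moduli $x_1,\dots,x_n$.
\end{theorem}

The solutions themselves cannot be counted polynomially, as $x_1+\dots+x_n=b$ may have $n!$ of them.

As in \cite{BK}, we look for embeddings in which one term of (\ref{eq:linear}) dominates the others. As in \cite{F2}, we bound the height of the coefficients by Cramer's rule. These two ideas control the entry of largest discriminant, but two obstacles arise for the other entries. First, an entry may be dominated in every embedding by isogenous ones. Lemma \ref{lem:tree}, a probabilistic statement about products of trees, finds a nearby entry for which this does not happen. Second, the heights of the entries may be of very different orders of magnitude. To deal with this, we prove in Section \ref{sec:AO} an Andr\'e-Oort bound for arbitrary subvarieties of $Y(1)^m$ that is singly exponential in $m$. It allows us to replace all entries of large height by modular functions. Theorem \ref{thm:count} is then proved in Section \ref{sec:linear}.

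One of our inputs is a recent preprint, namely OpenAI's proof of the quasi-Riemann hypothesis \cite{OAI}. It enters only through Section \ref{sub:primes}, and any fixed zero-free half-plane $\mathrm{Re}(s)>\vartheta$ with $\vartheta<1$ would serve equally well.

\textbf{Notations and conventions.} The constants $c_i$ and those implied by $O(\cdot)$ and $\ll$ are absolute and effective. We regard $\IQbar$ as a subfield of $\IC$ and write $\IH$ for the upper half-plane. The number of prime divisors of $a$ is $\omega(a)$, and $\varphi$ is Euler's function. The modular polynomial $\Phi_M$ has total degree at most $2M^2$.

\section{Preliminaries}

\subsection{Weakly special subvarieties}\label{sub:ws}

Let $I\subseteq\{1,\dots,m\}$ be partitioned into \emph{blocks} $I_1,\dots,I_s$. Given $g_i\in\GL_2^+(\IQ)$ and $w_i\in\IC$, the image of $\IH^s$ under
\begin{equation}\label{eq:param}
z_i=j(g_i\tau_l)\quad(i\in I_l),\qquad z_i=w_i\quad(i\notin I)
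\end{equation}
is a \emph{weakly special} subvariety of $Y(1)^m$. It is \emph{special} if the $w_i$ are singular moduli, or equivalently if it contains a special point.

For an irreducible subvariety $W$, let $\langle W\rangle$ be the smallest weakly special subvariety containing it, and put $\df(W)=\dim\langle W\rangle-\dim W$. A coordinate is constant on $W$ if and only if it is constant on $\langle W\rangle$. We call $W\subseteq V$ \emph{optimal} in $V$ if every irreducible $W'$ with $W\subsetneq W'\subseteq V$ has $\df(W')>\df(W)$. This is the geodesic optimality of Habegger and Pila \cite{HP}. We use three known results.

\emph{B\'ezout's inequality.} If a subset of $\IA^m$ is defined by any family of polynomials of degree at most $\delta$, the degrees of its irreducible components sum to at most $\delta^m$.

\emph{The Ax-Schanuel theorem} of Pila and Tsimerman \cite{PT}. Let $U\subseteq\IH^m$ be an irreducible analytic germ contained in an algebraic subvariety of $\IC^m$ of dimension $s$. Then the Zariski closure $W$ of $j(U)$ satisfies $\df(W)\leq s-\dim U$. (Apply \cite[Theorem 1.1]{PT} after projecting to one coordinate in each block of $\langle W\rangle$.)

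\emph{The multiplicity estimate} of Gabrielov and Khovanskii \cite[Theorem 1]{GK}. Let $\phi_1,\dots,\phi_r$ be holomorphic near $0\in\IC^s$. Suppose that their first partial derivatives, as well as the functions $f_1,\dots,f_s$, are polynomials of degree at most $\delta$ in the coordinates and the $\phi_i$. If $0$ is an isolated common zero of $f_1,\dots,f_s$, its multiplicity is at most $(2\delta)^{(r+s)^{O(1)}}$.

\subsection{Singular moduli}\label{sub:sm}

We refer to \cite{Cox,Lang} for complex multiplication. For a singular modulus $x=j(\tau)$, with $\tau$ in the standard fundamental domain, put
\[
t(x)=\mathrm{Im}(\tau),\qquad X(x)=\tfrac12|\Delta(x)|^{1/2},\qquad h(x)=[\IQ(x):\IQ].
\]
By \cite[Lemma 1]{BMZ},
\begin{equation}\label{eq:size}
\log^+|x|=2\pi t(x)+O(1).
\end{equation}
Let $d(x,y)$ be the least degree of an isogeny between elliptic curves with invariants $x$ and $y$, or $\infty$ if there is none. It is Galois invariant, and $d(x,z)\leq d(x,y)d(y,z)$. Moreover, $X(x)\leq d(x,y)X(y)$.

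The conjugates $x'$ of $x$ correspond to the reduced primitive forms $(a,b,c)$ of discriminant $\Delta=\Delta(x)$, and $t(x')=X(x)/a$. The unique conjugate $x_0$ with $a=1$ is called \emph{dominant}. It is real, and $d(x',x_0)\leq a$. Let $\mu$ be the Haar probability measure on $\Gal(\IQbar/\IQ)$. The set $\Dom(x)$ of those $\sigma$ for which $\sigma x$ is dominant has measure $1/h(x)$. We write $\mu_x$ for $\mu$ conditioned on $\Dom(x)$.

Write $a=g^2a'$ with $a'$ squarefree. Counting square roots of $\Delta$ modulo $4a$ shows that $O(2^{\omega(a)}g)$ reduced forms have first coefficient $a$. Summing over $g$ and $a'$, we find that the sum of $1/a$ over all reduced forms is $O((\log|\Delta|)^4)$. Since $a\ll X(x)$, this gives the first of the bounds
\begin{equation}\label{eq:mean}
h(x)\ll X(x)(\log|\Delta|)^4,\qquad \int t(\sigma x)\,d\mu(\sigma)\ll(\log|\Delta|)^5 .
\end{equation}
The second follows from the same sum and (\ref{eq:class}) below.

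\subsection{Class numbers and split primes}\label{sub:primes}

The main theorem of \cite{OAI} states that no Dirichlet $L$-function has a zero with $\mathrm{Re}(s)>7/8$. By the explicit formula \cite[Chapters 19 and 20]{Dav}, every character $\chi$ modulo $q$ therefore satisfies
\begin{equation}\label{eq:pnt}
\sum_{p\leq y}\chi(p)\log p=\epsilon_\chi y+O\bigl(y^{7/8}\log^2(qy)\bigr)\qquad(y\geq2),
\end{equation}
where $\epsilon_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise.

Take $\chi=(\Delta(x)/\cdot)$. By partial summation, the primes beyond a fixed power of $\log|\Delta(x)|$ contribute $O(1)$ to $\log L(1,\chi)$. Mertens' estimate and the class number formula then give Littlewood's bound
\begin{equation}\label{eq:class}
h(x)\gg X(x)/\log\log(3|\Delta(x)|).
\end{equation}

Next, let $\Delta_1,\dots,\Delta_m$ be negative discriminants with $|\Delta_i|\leq A$, and put $q=\prod_i|\Delta_i|$. By (\ref{eq:pnt}), the sum of $\log p\prod_i(1+(\Delta_i/p))$ over the primes $p\leq y$ not dividing $q$ is at least $y-O(2^my^{7/8}\log^2(qy))$. Hence there is a prime $\ell$ with
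\begin{equation}\label{eq:split}
(\Delta_1/\ell)=\dots=(\Delta_m/\ell)=1,\qquad \ell\leq(2^m\log A)^{O(1)}.
\end{equation}

\subsection{Lattices and trees}\label{sub:trees}

Let $\cT$ be the set of lattices, up to rational multiples, in a two-dimensional $\IQ$-vector space. An element $v\in\cT$ is determined by its localizations $v_p$, which are vertices of the $(p+1)$-regular Bruhat-Tits trees $\cT_p$. The number $d(v,w)=\prod_pp^{\dist(v_p,w_p)}$ is the least index of a sublattice of $v$ in the class $w$. For a given $v$, at most $D^3$ classes $w$ have $d(v,w)\leq D$.

An \emph{end} $\xi=(\xi_p)$ is a choice of an end of each $\cT_p$, that is, of a $\IQ_p$-line for each $p$. The ray from a lattice $\Lambda_p$ to $\xi_p$ consists of the lattices $(\Lambda_p\cap\xi_p)+p^k\Lambda_p$. If the ray from $v_p$ to $\xi_p$ shares $k_p$ edges with the path from $v_p$ to $w_p$, we put
\[
\beta_\xi(v,w)=\frac{u^2}{d(v,w)},\qquad u=\prod_pp^{k_p}.
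\]
Then $\beta_\xi(v,w)\beta_\xi(w,z)=\beta_\xi(v,z)$.

Suppose that our lattices are lattices in $\IC$ and that $\xi$ comes from a rational line. Put $t_\xi(\Lambda)=\mathrm{covol}(\Lambda)/|\lambda|^2$, where $\Lambda\cap\xi=\IZ\lambda$. Then
\begin{equation}\label{eq:cusp}
t_\xi(w)=\beta_\xi(v,w)\,t_\xi(v),\qquad t(j(v))=\max_\xi t_\xi(v).
\end{equation}
Any rational line with $t_\xi(v)\geq1$ attains the maximum, since $t_\xi(v)t_{\xi'}(v)\leq1$ for $\xi\neq\xi'$.

A \emph{core} is a family of subtrees $C_p\subset\cT_p$, each of which is a vertex, an edge or a doubly infinite path. The \emph{children} of a vertex of $\cT_p$ are those neighbours that are farther from $C_p$. A vertex outside $C_p$ has $p$ children, and a vertex in $C_p$ has between $p-1$ and $p+1$. Descendants are defined accordingly, and include the vertex itself.

Start at $v_p$ and pass repeatedly to a uniformly random child, independently for each $p$. This defines a probability measure $\nu_v$ on the set of ends. A given value of $u$ has probability at most $1/\varphi(u)$. With $d=d(v,w)$, we obtain
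\begin{equation}\label{eq:tail}
\nu_v\{\xi:\beta_\xi(v,w)\geq1/2\}\leq\sum_{u\mid d,\ u^2\geq d/2}\frac1{\varphi(u)}\ll d^{-1/3}.
\end{equation}
We write $\kappa_v$ for the measure $\nu_v$ formed with the core $C_p=\{v_p\}$. These measures satisfy $d\kappa_w=\beta_\xi(v,w)\,d\kappa_v$, as one checks for neighbours.

\subsection{The Galois action}\label{sub:galois}

For lattices in an imaginary quadratic field $K$, we use the core formed by the $\cO_K\otimes\IZ_p$-modules. The conductor of $v$ is then $\prod_pp^{\dist(v_p,C_p)}$. The finite ideles $\alpha$ of $K$ act on the trees and preserve the core, and the Artin symbol of $\alpha$ sends $j(v)$ to $j(\alpha^{-1}v)$. Every class $v$ is moved to the class of an order by some idele.

Let $\cO$ be the order of conductor $f$, and let $\alpha$ be Haar-distributed in $\widehat{\cO}^\times$. The descendants of $\cO_p$ at distance $k$ form the $\cO_p^\times$-orbit of $\IZ_p+p^k\cO_p$. This gives the first two of the following facts.
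\begin{enumerate}
\item[(a)] The end $\alpha\IQ$ has law $\nu_{\cO}$.
\item[(b)] Let $w$ have conductor $f'$, and put $e=\gcd(f,f')$. The orbit $\widehat{\cO}^\times w$ consists of at least $\varphi(f'/e)$ classes. They are represented by sublattices of index $f'/e$ in a single lattice of conductor $e$.
\item[(c)] For $y=j(\cO)$, the joint law of the numbers $t(\sigma j(w))$, $w\in\cT$, under $\mu_y$ is that of the numbers $t(j(\alpha^{-1}w))$.
\end{enumerate}
For (c), note that $\Dom(y)$ is the union of $\Gal(\IQbar/K(y))$ and its translate by complex conjugation, and that complex conjugation does not change $t$.

\section{A Singly Exponential Andr\'e-Oort Bound}\label{sec:AO}

The goal of this section is the following result, in which $V$ need not be linear.

\begin{theorem}\label{thm:AO}
Let $m\geq2$, and let $V\subseteq Y(1)^m$ be defined by polynomials of degree at most $\delta$ over a number field $N$. If a coordinate is constant, with value $x$, on a maximal special subvariety of $V$, then
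\[
|\Delta(x)|\leq(2\delta)^{m^{c_3}}[N:\IQ]^3.
\]
\end{theorem}

Exponential growth in $m$ does occur here. The equations $z_1=1728$ and $\Phi_2(z_i,z_{i+1})=0$ define a finite set, and one of its points has a coordinate of discriminant $-4^m$.

We begin with a geometric lemma. Its method is that of Binyamini \cite{Bin} and Binyamini and Daw \cite{BD}, and the equations for the set $\mathcal A$ below are obtained as in \cite{BN}. We give the proof because we need the dependence on $m$.

\begin{lemma}\label{lem:geom}
Let $m\geq2$, let $V\subseteq Y(1)^m$ be defined by complex polynomials of degree at most $\delta$, and let $W$ be optimal in $V$. Any two coordinates in the same block of $\langle W\rangle$ satisfy an equation $\Phi_M=0$ on $\langle W\rangle$ with $M\leq(2\delta)^{m^{O(1)}}$.
\end{lemma}

\begin{proof}
Write $S=\langle W\rangle$ in the form (\ref{eq:param}), so that $\dim S=s$. We may assume that $k=\dim W\geq1$.

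The third-order differential equation of $j$ defines a polynomial vector field on
\[
\mathcal J=\{(y,y',y'',w)\in\IA^4: w\,y(y-1728)y'=1\}.
\]
Along each trajectory, $y=j(g\theta)$ for some $g\in\mathrm{PGL}_2(\IC)$, where $\theta$ is the time. Let $\mathcal M$ be the product of one copy of $\mathcal J$ for each $i\in I$ and one copy of $\IA^1$ for each $i\notin I$. Let $\pi:\mathcal M\to Y(1)^m$ be the projection that keeps the coordinate $y$ of each copy of $\mathcal J$. For $\zeta\in\mathcal M$, let $\phi_\zeta(\theta_1,\dots,\theta_s)$ be the result of flowing from $\zeta$ for time $\theta_l$ in all factors of the block $I_l$. Let $U_\zeta$ be the germ at $0\in\IC^s$ of $(\pi\phi_\zeta)^{-1}(V)$, and put
\[
\mathcal A=\{\zeta\in\mathcal M:\dim U_\zeta\geq k\}.
\]

We first bound the degree of $\mathcal A$. Consider systems $f=(f_1,\dots,f_s)$ consisting of $k-1$ linear forms in $\theta$ and $s-k+1$ linear combinations of the equations of $V$, composed with $\pi\phi_\zeta$. Then $\zeta\in\mathcal A$ if and only if every such system has a non-isolated zero at $0$. By the multiplicity estimate, an isolated zero has multiplicity at most some integer $E\leq(2\delta)^{m^{O(1)}}$. By Nakayama's lemma, the origin is therefore a non-isolated zero if and only if
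\[
\dim_\IC\IC[[\theta]]/\bigl((f)+(\theta)^{E+1}\bigr)>E.
\]
This says that certain minors of order at most $(E+1)^s$ vanish. Their entries are Taylor coefficients of the $f_i$ of order at most $E$, which are polynomials in $\zeta$ of degree $O(\delta+E)$. Hence $\mathcal A$ is Zariski closed, and its components have degree at most $(2\delta)^{m^{O(1)}}$.

By optimality, $W$ is a component of $V\cap S$. No coordinate in $I$ is constant on $W$. A general point of $W$ is therefore smooth on both $S$ and $V\cap S$, and its coordinates in $I$ differ from $0$ and $1728$. Above such a point, (\ref{eq:param}) is a local isomorphism of the form $\pi\phi_{\zeta_0}$. The germ $U_{\zeta_0}$ is smooth of dimension $k$, and no $\theta_l$ vanishes identically on it. Let $\mathcal C$ be a component of $\mathcal A$ containing $\phi_{\zeta_0}(U_{\zeta_0})$. The Zariski closure of $\pi(\mathcal C)$ contains $W$.

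Let $\zeta\in\mathcal C$ be close to $\zeta_0$. By semicontinuity of fibre dimension, $U_\zeta\cap\{\theta_l=0\}$ has dimension less than $k$ for each $l$. Thus $U_\zeta$ has a component of dimension at least $k$ on which no $\theta_l$ is constant. Let $W_\zeta\subseteq V$ be the Zariski closure of its image. Then $\dim W_\zeta\geq k$, and $\df(W_\zeta)\leq s-k$ by Ax-Schanuel. Furthermore, $\langle W_\zeta\rangle$ is the product of a point and a special subvariety $T\subseteq Y(1)^I$ without constant coordinates.

For such a $T$ and an integer $k'$, let $V(T,k')$ be the set of points $z$ at which
\[
V\cap\bigl(T\times\{(z_i)_{i\notin I}\}\bigr)
\]
has dimension at least $k'$. It is Zariski closed. We have shown that $\pi$ maps a non-empty Euclidean open subset of $\mathcal C$ into the union of the countably many $V(T,k')$ with $k'\geq k$ and $\dim T-k'\leq s-k$. One of these therefore contains $\pi(\mathcal C)$, and hence $W$.

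For this pair $(T,k')$, put $S'=T\times\{(w_i)_{i\notin I}\}$. Then $W$ lies in a component $W'$ of $V\cap S'$ with $\dim W'\geq k'$, so that $\df(W')\leq s-k$. Optimality gives $W'=W$. It follows that $k'=k$ and $\dim S'\leq s$, whence $S'=S$.

Consequently, an equation $\Phi_M(z_i,z_{i'})=0$ between two coordinates of a block of $S$ holds on all of $\pi(\mathcal C)$. The corresponding linear projection of $\mathcal C$ is non-constant, so it is dense in the curve $\Phi_M=0$. Thus $M\leq\deg\Phi_M\leq\deg\mathcal C$.
\end{proof}

We combine this lemma with Edixhoven's idea \cite{Edi} of intersecting a variety with its images under Hecke correspondences at a small split prime.

\begin{proof}[Proof of Theorem \ref{thm:AO}]
Choose $B\geq2\delta$, with $B\leq(2\delta)^{m^{O(1)}}$, that bounds $M$ in Lemma \ref{lem:geom} for all ambient dimensions up to $m^2$. Write the maximal special subvariety as $\{P\}\times T$, where $T$ has no constant coordinates. It is optimal. Hence $T$ is a component of a set defined by at most $m$ modular equations of level at most $B$, and has at most $(2B^2)^m$ conjugates over $\IQ$.

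We may assume that $x$ is a coordinate of $P$ for which $|\Delta(x)|$ is largest. Choose $\ell$ as in (\ref{eq:split}) for the discriminants of the coordinates $P_i$. Let $Q=\ell^e$ be the least power of $\ell$ exceeding $B^2$, so that
\[
Q\leq(2\delta\log|\Delta(x)|)^{m^{O(1)}}.
\]
It suffices to prove
\begin{equation}\label{eq:goal}
h(x)\leq[N:\IQ]\,Q^{m^{O(1)}}.
\end{equation}
Indeed, $h(x)\gg|\Delta(x)|^{2/5}$ by (\ref{eq:class}), and $(\log y)^a\leq(15a)^ay^{1/15}$ for $a,y\geq1$.

Call $P_i$ \emph{large} if $|\Delta(P_i)|>4Q^{2m^3+1}$. If $x$ is not large, then (\ref{eq:goal}) is clear. Otherwise write $P=(P',P'')$, where $P'\in Y(1)^r$ consists of the large coordinates, and put
\[
V'=\{z\in Y(1)^r:\{(z,P'')\}\times T\subseteq V\}.
\]
This set is defined by polynomials of degree at most $\delta$. By maximality, $P'$ lies on no positive-dimensional special subvariety of $V'$. Let $N'$ be generated over $N$ by $P''$, the field of definition of $T$, and the CM fields $K_i$ of the $P_i$. Then $V'$ is defined over $N'$, and $[N':N]\leq Q^{m^{O(1)}}$.

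Let $\rho\in\Gal(\IQbar/\IQ)$ be the $e$-th power of a Frobenius element at $\ell$. It fixes each $K_i$, and $\rho^aP_i$ is related to $\rho^{a'}P_i$ by a cyclic isogeny of degree $Q^{|a-a'|}$. We claim that, for large $P_i$ and $P_{i'}$, at most one integer $a$ with $|a|\leq m^3$ satisfies $d(P_i,\rho^aP_{i'})\leq B$.

Suppose that $a\neq a'$ both do. Then we have a cyclic isogeny $\phi$ of degree $Q^{|a-a'|}$ from $\rho^aP_{i'}$ to $\rho^{a'}P_{i'}$, and an isogeny $\psi$ of degree at most $B^2$ in the other direction. The endomorphism $\psi\phi$ has degree less than $|\Delta(P_{i'})|/4$, so it is a rational integer. This integer kills $\ker\phi$ and is thus divisible by $\deg\phi$. We get $\deg\psi\geq\deg\phi>B^2$, a contradiction.

By the claim, at most $r^2$ differences have to be avoided. We can therefore choose integers $a_1=0,a_2,\dots,a_r\in[0,m^3]$, one after another, such that
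\begin{equation}\label{eq:unlinked}
d(\rho^{a_l}P_i,\rho^{a_{l'}}P_{i'})>B\qquad\text{for $l\neq l'$ and all large $P_i,P_{i'}$.}
\end{equation}
In $(Y(1)^r)^r$, with coordinates $z_{li}$, consider $\mathcal V=\prod_l\rho^{a_l}V'$. Let $\mathcal Z$ be the set defined by $\Phi_{Q^{a_l}}(z_{1i},z_{li})=0$ for all $i$ and all $l\geq2$. The components of $\mathcal Z$ are special of dimension $r$, and they are finite over each factor $Y(1)^r$. The point $\widetilde P=(\rho^{a_l}P')_l$ belongs to $\mathcal V\cap\mathcal Z$.

Suppose that $\mathcal V\cap\mathcal Z$ contains an irreducible curve $Z$ through $\widetilde P$. As $\df(Z)\leq r-1$, the curve lies in an optimal subvariety $W$ of $\mathcal V$ with $\df(W)\leq r-1$. By Lemma \ref{lem:geom} and (\ref{eq:unlinked}), no block of $\langle W\rangle$ meets two of the factors. Hence $\langle W\rangle=S_1\times\dots\times S_r$. Each $S_l$ contains $\rho^{a_l}P'$ and the projection of $Z$, so it is special and of positive dimension. It is therefore not contained in $\rho^{a_l}V'$. This gives $\dim W\leq\sum_l(\dim S_l-1)$, that is, $\df(W)\geq r$, a contradiction.

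So $\widetilde P$ is a component of $\mathcal V\cap\mathcal Z$. The same argument applies with $\gamma P'$ in place of $P'$ for every $\gamma\in\Gal(\IQbar/N')$. Indeed, $\gamma$ commutes with $\rho$ on each $K_i(P_i)$, so (\ref{eq:unlinked}) is preserved. B\'ezout's inequality now yields $[N'(P'):N']\leq(2Q^{2m^3})^{m^2}$, and (\ref{eq:goal}) follows.
\end{proof}

\section{Counting the Singular Moduli in a Linear Equation}\label{sec:linear}

We prove Theorem \ref{thm:count} after three lemmas. The first limits how often one entry of a solution can dominate the others. It is a variant of the argument of \cite[Proposition 2.1]{F2}.

\begin{lemma}\label{lem:cramer}
Let $R$ be an integral domain with an absolute value. Let a profinite group act on the ring $R$ with open stabilizers, and suppose that $\int\log|\sigma a|\,d\sigma\geq0$ for all $a\neq0$, where $d\sigma$ is the Haar probability measure. Let $\mathcal U\subset R^m$ be a non-empty finite set with $\int\max_l\log^+|\sigma u_l|\,d\sigma\leq A$ for all $u\in\mathcal U$. Put
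\[
g_i(\sigma)=\max_{u\in\mathcal U}\ \max\Bigl\{0,\ \log^+|\sigma u_i|-\max_{l\neq i}\log^+|\sigma u_l|\Bigr\}.
\]
If the unit vector $e_i$ is not in the span of $\mathcal U$ over the fraction field of $R$, then
\[
\int g_i\,d\sigma\leq m(A+\log m).
\]
\end{lemma}

\begin{proof}
Cramer's rule gives a vector $a\in R^m$ with $a_i\neq0$ that is orthogonal to $\mathcal U$. Its non-zero entries are, up to sign, maximal minors of a matrix formed by at most $m-1$ elements of $\mathcal U$. Hence $\int\log\max_l|\sigma a_l|\,d\sigma\leq(m-1)(A+\log m)$. Orthogonality gives
\[
g_i(\sigma)\leq\log m+\log\max_l|\sigma a_l|-\log|\sigma a_i|,
\]
and it remains to integrate.
\end{proof}

The second lemma produces a dominating entry near any given one.

\begin{lemma}\label{lem:tree}
There is a constant $c_4\geq1$ with the following property. Fix a core, let $n\geq2$, and put $\eps=n^{-c_4}$. Let $\cX\subset\cT$ have at most $n$ elements, and let $x\in\cX$. Then there is $y\in\cX$ with $d(x,y)\leq1/\eps$ and
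\[
\nu_y\{\xi:\beta_\xi(y,z)\leq1-\eps\text{ for all }z\in\cX\setminus\{y\}\}\geq\eps.
\]
\end{lemma}

\begin{proof}
The \emph{weight} of a vertex $v$ of $\cT_p$ is the number of $z\in\cX$ such that $z_p$ is a descendant of $v$. We choose a child $v^+$ of every vertex $v$. For $p\in\{2,3\}$, we fix a child of least weight. For $p\geq5$, the choices are uniformly random and independent.

On the path from $x_p$ to a vertex $w$, count each step of the form $v\to v^+$ as $+1$ and every other step as $-1$. Call the total $\psi_p(w)$. Then $\psi_p$ changes by $\pm1$ along each edge, and $\psi_p(v^+)=\psi_p(v)+1$ for all $v$. Put $\Psi(z)=\prod_pp^{\psi_p(z_p)}$. Let $\xi(y)$ be the end given by the rays $y_p,y_p^+,y_p^{++},\dots$. The two properties of $\psi_p$ imply
\[
\beta_{\xi(y)}(y,z)\leq\Psi(z)/\Psi(y).
\]

Select $y\in\cX$ with $\Psi(y)$ maximal and, subject to this, with $\prod_pp^{\dist(y_p,C_p)}$ maximal. Then
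\begin{equation}\label{eq:strict}
\beta_{\xi(y)}(y,z)<1\qquad\text{for all }z\in\cX\setminus\{y\}.
\end{equation}
Indeed, equality would imply $\Psi(z)=\Psi(y)$. It would also imply that, for each $p$, the first half of the path from $y_p$ to $z_p$ follows the ray to $\xi(y)_p$. Every $z_p$ would then be a descendant of $y_p$, contrary to the second maximality.

We show that $y$ is likely to be close to $x$. Fix $z\in\cX$ and put $d_p=\dist(x_p,z_p)$. For $p\in\{2,3\}$, a step $v\to v^+$ with $v\notin C_p$ divides the weight by at least $p$. Once a path has passed to a child, it continues through children, and the weight does not increase. So the path from $x_p$ to $z_p$ has at most $1+\log_pn$ steps $v\to v^+$. Hence
\[
p^{\psi_p(z_p)/2}\leq pn\cdot p^{-d_p/2}.
\]
For $p\geq5$, the steps count $+1$ independently, each with probability at most $1/(p-1)$. Since
\[
\frac{p^{1/2}+(p-2)p^{-1/2}}{p-1}=\frac2{\sqrt p}\leq p^{-1/15},
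\]
the expectation of $\Psi(z)^{1/2}$ is at most $6n^2d(x,z)^{-1/15}$. As $\Psi(y)\geq\Psi(x)=1$, Markov's inequality shows that $d(x,y)\leq(12n^3)^{15}$ with probability at least $1/2$. Thus some fixed $y$ within this distance of $x$ satisfies (\ref{eq:strict}) with probability at least $1/(2n)$.

For this $y$, the components $\xi(y)_p$ with $p\geq5$ are distributed as under $\nu_y$. For $p\in\{2,3\}$, the ray to $\xi(y)_p$ is at a vertex of weight zero after $2+\lfloor\log_pn\rfloor$ steps. All ends beyond this vertex give the same values $\beta_\xi(y,z)$ for $z\in\cX$, and they have $\nu_y$-probability at least $1/(p(p+1)n)$. Therefore
\[
\nu_y\{\xi:\beta_\xi(y,z)<1\text{ for all }z\in\cX\setminus\{y\}\}\geq\frac1{144n^3}.
\]
By (\ref{eq:tail}), there is $D\ll n^{12}$ such that we lose at most half of this measure by also requiring $\beta_\xi(y,z)<1/2$ whenever $d(y,z)>D$. If $d(y,z)\leq D$, then $\beta_\xi(y,z)<1$ already implies $\beta_\xi(y,z)\leq1-1/D$.
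\end{proof}

The third lemma shows that distant singular moduli seldom interfere with one another.

\begin{lemma}\label{lem:far}
Let $y,z$ be singular moduli with $\log|\Delta(y)|\leq\Theta$ and $\log|\Delta(z)|\leq\Theta$. Then
\[
\mu_y\{\sigma:t(\sigma z)\geq X(y)/2\}\ll\Theta^5X(y)^{-1/2}+d(y,z)^{-1/6}.
\]
\end{lemma}

\begin{proof}
Write $X=X(y)$, and let $K$ and $K'$ be the CM fields of $y$ and $z$. Suppose first that $K\neq K'$, and put $F=K(y)\cap K'(z)$. The restrictions of $\sigma$ to $K(y)$ and $K'(z)$ are uniformly distributed on a subgroup of index $[F:\IQ]$ in the product of the two Galois groups. By (\ref{eq:mean}), our probability is at most
\[
[F:\IQ]\,\mu\{\sigma:t(\sigma z)\geq X/2\}\ll[F:\IQ]\,\Theta^5/X.
\]
We bound $[F:\IQ]$ by the usual dihedral argument (cf.\ \cite{Bin,Kuh}). The abelian group $\Gal(KF/K)$ is generated by the restrictions of automorphisms that fix $K$ but not $K'$. These have order two on $K'(z)$, so the group is killed by $2$. Genus theory gives $[F:\IQ]\ll2^{\omega(\Delta(y))}\ll X^{1/2}$, as required.

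Now suppose that $K=K'$. After conjugating, we may assume that $y$ is dominant. Let $f$ and $f'$ be the conductors of $y$ and $z$, and put $e=\gcd(f,f')$ and $m=f'/e$. By (b) and (c) of Section \ref{sub:galois}, our probability is at most $1/\varphi(m)$ times the number of sublattices $\Lambda'$ of index $m$ in a certain lattice $\Lambda$ that satisfy $t(j(\Lambda'))\geq X/2$. Here $\Lambda$ has conductor $e$, so that $t(j(\Lambda))\leq X$.

For such a $\Lambda'$, choose a rational line $\xi$ with $t_\xi(\Lambda')\geq X/2$, and put $a=[\Lambda\cap\xi:\Lambda'\cap\xi]$. Then $a\mid m$ and $t_\xi(\Lambda)\geq a^2X/(2m)$. In particular, $a^2\leq2m$. Given $a$, counting short primitive vectors of $\Lambda$ leaves $O(1+m/(a^2X))$ choices for $\xi$. Given $a$ and $\xi$, there are $a$ choices for $\Lambda'$. The probability is therefore
\[
\ll\frac1{\varphi(m)}\sum_{a\mid m,\ a^2\leq2m}\Bigl(a+\frac m{aX}\Bigr)\ll m^{-1/3}+\frac{\Theta^2}X.
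\]
Finally, suppose that the event occurs for some $\sigma\in\Dom(y)$. Then the reduced form of $\sigma z$ has first coefficient at most $2f'/f$. Passing through the orders of conductor $f'$, $e$ and $f$, we obtain $d(y,z)\leq(2f'/f)(f'/e)(f/e)=2m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We may assume that $n\geq2$, and we put $\eps=n^{-c_4}$. By a solution we always mean one in distinct singular moduli. The proof has three steps.
\begin{enumerate}
\item[Step 1.] We prove the analogue of the theorem for modular functions.
\item[Step 2.] Using Theorem \ref{thm:AO} and Step 1, we count the entries of large discriminant.
\item[Step 3.] We absorb these entries into the coefficients and count the remaining ones.
\end{enumerate}

\textit{Step 1.} For a lattice class $v$ in $\IQ^2$, let $j_v(\tau)$ be the invariant of its image under $(a,b)\mapsto a+b\tau$. The $j_v$ are exactly the functions $j(g\tau)$ with $g\in\GL_2^+(\IQ)$. Consider finitely many rows $(x_1,\dots,x_n,1)$ whose entries are complex constants or functions $j_v$. Assume that the non-constant entries of each row are distinct. Assume also that none of $e_1,\dots,e_n$ lies in the span of the rows over the field of meromorphic functions. We claim that at most $n^{c_5}$ different functions $j_v$ occur.

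Choose a common level $M$. Let $R$ be the ring of modular functions of level $M$ that are holomorphic on $\IH$, with $\log|f|=-\mathrm{ord}_q(f)$ and $q=e^{2\pi i\tau}$. The group $\SL_2(\IZ/M\IZ)$ acts on $R$. The product of the conjugates of any $f\neq0$ is a non-zero polynomial in $j$, so Lemma \ref{lem:cramer} applies.

Put $o=\IZ^2$. By (\ref{eq:cusp}) and the transitivity of $\SL_2(\widehat{\IZ})$ on ends, the numbers $\log|\sigma j_v|$ have the same joint law as the numbers $\beta_\xi(o,v)$ under $\kappa_o$. Each has mean $1$. Lemma \ref{lem:cramer} thus gives
\begin{equation}\label{eq:upper1}
\sum_{i=1}^n\int g_i\,d\sigma\ll n^3.
\end{equation}

For each $v$ that occurs, choose a row containing $j_v$. Apply Lemma \ref{lem:tree} to the classes in this row, with $x=v$ and the core $\{v_p\}$. We obtain a class $y$ with $d(v,y)\leq1/\eps$, and a set $E$ of ends with $\nu_y(E)\geq\eps$ on which $\sum_ig_i\geq\eps\beta_\xi(o,y)$. The measure $\nu_y$ is $\kappa_y$ conditioned on an event of probability $\prod_{p\mid d(v,y)}p/(p+1)\geq\eps$. Hence $\kappa_y(E)\geq\eps^2$.

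Let $J\geq1$ be an integer, and put $D=(c_6J/\eps^2)^3$ with $c_6$ large. Suppose that more than $J(D/\eps^2)^3$ classes occur. We can then choose $J$ of them at mutual distances greater than $D/\eps^2$. The associated classes $y_1,\dots,y_J$ are at mutual distances greater than $D$.

Remove from the set $E_l$ attached to $y_l$ all ends with $\beta_\xi(y_l,y_{l'})\geq1/2$ for some $l'\neq l$. The remaining sets $E_l'$ are disjoint, since $\beta_\xi(y_l,y_{l'})\beta_\xi(y_{l'},y_l)=1$. By (\ref{eq:tail}), we have $\kappa_{y_l}(E'_l)\geq\eps^2/2$. Therefore
\[
\sum_{i=1}^n\int g_i\,d\sigma\geq\eps\sum_l\int_{E_l'}\beta_\xi(o,y_l)\,d\kappa_o=\eps\sum_l\kappa_{y_l}(E'_l)\geq\frac{J\eps^3}2.
\]
For a suitable $J\leq n^{O(1)}$ this contradicts (\ref{eq:upper1}), and the claim follows.

\textit{Step 2.} Put $r=\lfloor n^{c_5}\rfloor+1$ and $\Theta=(nr)^{c_3}\log(2n)$, so that $\Theta\leq n^{O(1)}$. Call a singular modulus $x$ \emph{high} if $\log|\Delta(x)|>\Theta$, and \emph{low} otherwise. Let $\mathcal H$ be the set of high singular moduli occurring in solutions. We show that $\#\mathcal H<r$.

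If not, choose $r$ solutions, with repetitions allowed, and mark a high entry in each so that the marked entries are distinct. Together the solutions form a special point $P\in Y(1)^{nr}$. Regard the points of this space as $r\times n$ matrices, and append a column of ones. Let $\varrho$ be the rank at $P$. Since every $a_i$ is non-zero, deleting any one of the first $n$ columns does not lower this rank.

The set $V$ of matrices of rank at most $\varrho$ is defined over $\IQ$ by polynomials of degree at most $n$. Let $S$ be a maximal special subvariety of $V$ containing $P$. By Theorem \ref{thm:AO}, no marked coordinate is constant on $S$.

Three open conditions hold at $P$: the entries of each solution are distinct, the marked entries are distinct, and deleting any one of the first $n$ columns leaves rank at least $\varrho$. In the parametrization (\ref{eq:param}) of $S$, they therefore hold on a non-empty open subset of $\IH^s$. Since $\GL_2^+(\IQ)$-orbits are dense in $\IH$, this subset contains a point $(\gamma_1\tau_0,\dots,\gamma_s\tau_0)$ with $\gamma_l\in\GL_2^+(\IQ)$.

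Substitute $\tau_l=\gamma_l\tau$. We obtain a matrix of constants and functions $j_v$ that has rank $\varrho$, and keeps this rank when any one of its first $n$ columns is deleted. Its rows thus satisfy the hypotheses of Step 1. Its marked entries are $r$ distinct non-constant functions, which is impossible.

\textit{Step 3.} To each solution we attach a vector of algebraic integers of length $n+1+n\#\mathcal H$. For $i\leq n$, its $i$-th entry is $x_i$ if $x_i$ is low, and $0$ otherwise. The next entry is $1$. The remaining entries are indexed by the pairs $(i,z)$ with $i\leq n$ and $z\in\mathcal H$; such an entry is $1$ if $x_i=z$, and $0$ otherwise.

The linear form with coefficients $a_i$, $-b$ and $a_iz$ vanishes on all these vectors. Hence none of $e_1,\dots,e_n$ is in their span. Apply Lemma \ref{lem:cramer} to the ring of algebraic integers and the group $\Gal(\IQbar/\IQ)$. By (\ref{eq:size}) and (\ref{eq:mean}), we can take $A\ll n\Theta^5$. For every non-empty finite set of solutions, we obtain
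\begin{equation}\label{eq:upper2}
\sum_{i=1}^n\int g_i\,d\mu\leq n^{O(1)}.
\end{equation}

Let $J\geq1$ be an integer, and put $D=(c_7Jn\Theta/\eps)^6$ with $c_7$ large. Only $D^{O(1)}$ singular moduli $x$ have $X(x)<D^4$. For a given $x$, at most $D^9$ singular moduli $z$ have $d(x,z)\leq D^3$. Suppose that more than $D^{c_8}$ low singular moduli occur in solutions, with $c_8$ large. Among them we can then find $x^{(1)},\dots,x^{(J)}$ with
\[
X(x^{(l)})\geq D^4,\qquad d(x^{(l)},x^{(l')})>D^3\quad(l\neq l').
\]
For each of these, choose a solution that contains it.

Fix $x=x^{(l)}$, and let $\mathcal N$ be the set of low entries $z$ of its solution with $d(x,z)\leq D^2$. For $z\in\mathcal N$, choose lattice classes $v_z$ in the CM field of $x$ such that $j(v_z)=z$ and $d(v_x,v_z)\leq D^2$. Apply Lemma \ref{lem:tree} to these classes, with the core of Section \ref{sub:galois}. It gives an entry $y=y^{(l)}\in\mathcal N$ with $d(v_x,v_y)\leq1/\eps\leq D$. In particular, $X(y)\geq D^3$.

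We claim that
\begin{equation}\label{eq:exposed}
\mu_y\{\sigma:t(\sigma z)\leq(1-\eps)X(y)\text{ for all }z\in\mathcal N\setminus\{y\}\}\geq\eps.
\end{equation}
To verify this, we may translate by an idele and assume that $v_y$ is an order $\cO$. For $\alpha\in\widehat{\cO}^\times$ and $z\in\mathcal N$, formula (\ref{eq:cusp}) gives
\[
t_{\IQ}(\alpha^{-1}v_z)=X(y)\,\beta_{\alpha\IQ}(v_y,v_z)\geq X(y)/D^3\geq1.
\]
This number is therefore equal to $t(j(\alpha^{-1}v_z))$. Now (\ref{eq:exposed}) follows from Lemma \ref{lem:tree} together with (a) and (c) of Section \ref{sub:galois}.

Let $z$ be either a low entry of the same solution outside $\mathcal N$, or one of the $y^{(l')}$ with $l'\neq l$. Then $d(y,z)>D$. By Lemma \ref{lem:far}, the $\mu_y$-probability that $t(\sigma z)\geq X(y)/2$ for some such $z$ is
\[
\ll(n+J)\bigl(\Theta^5D^{-3/2}+D^{-1/6}\bigr).
\]
For $c_7$ large, this probability is at most $\eps/2$. Removing these $\sigma$ from the set in (\ref{eq:exposed}), we obtain $E_l\subseteq\Dom(y)$ with $\mu(E_l)\geq\eps/(2h(y))$.

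On $E_l$, all other low entries $z$ of the solution have $t(\sigma z)\leq(1-\eps)X(y)$. By (\ref{eq:size}), it follows that
\[
\sum_{i=1}^ng_i(\sigma)\geq2\pi\eps X(y)-O(1)\geq\eps X(y)\qquad(\sigma\in E_l).
\]
The sets $E_l$ are disjoint. Indeed, a common element of $E_l$ and $E_{l'}$ would force each of $X(y^{(l)})$ and $X(y^{(l')})$ to be less than half the other. Using (\ref{eq:mean}), we conclude that
\[
\sum_{i=1}^n\int g_i\,d\mu\geq\frac{\eps^2}2\sum_{l=1}^J\frac{X(y^{(l)})}{h(y^{(l)})}\gg\frac{J\eps^2}{\Theta^4}.
\]
For a suitable $J\leq n^{O(1)}$ this contradicts (\ref{eq:upper2}). Thus at most $D^{c_8}\leq n^{O(1)}$ low singular moduli occur. Together with Step 2, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $S$ be the maximal special subvariety in question. Choose a special point $P\in S$ at which every non-constant coordinate of $S$ differs from $x$. Let $x_1=x,x_2,\dots,x_r$ be the distinct values of the coordinates of $P$. Let $\iota:\IA^r\to\IA^n$ be the embedding, given by repeating coordinates, that sends $(x_1,\dots,x_r)$ to $P$. Then $L'=\iota^{-1}(L)$ is defined over $N$ and has dimension at most $k-1$.

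The vector $e_1$ is not parallel to $L'$. Otherwise $S+\IC\iota(e_1)$ would be a special subvariety of $L$ strictly containing $S$. Hence the first coordinate is, on $L'$, an affine-linear function of the others with coefficients in $N$, and at most $k-1$ of the others are needed. After renumbering, we obtain a relation
\begin{equation}\label{eq:relation}
a_1x_1+\dots+a_{k'}x_{k'}=b,\qquad k'\leq k,\quad a_i\in N^\times,\quad b\in N.
\end{equation}
Every conjugate of $(x_1,\dots,x_{k'})$ over $N$ solves the same equation in distinct singular moduli. Theorem \ref{thm:count} gives $[N(x):N]\leq k^{c_1}$. If $N$ is a number field, then $h(x)\leq k^{c_1}[N:\IQ]$, and (\ref{eq:disc}) follows from (\ref{eq:class}). \qed

\medskip

We finish by examining how sharp the theorem is. By \cite{BCE}, infinitely many negative discriminants satisfy $L(1,(\Delta/\cdot))\ll1/\log\log|\Delta|$. Taking $L=\{x\}$ and $N=\IQ(x)$ for such discriminants shows that the dependence on $[N:\IQ]$ in (\ref{eq:disc}) cannot be improved.

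For the dependence on $k$, let $K$ be an imaginary quadratic field of large discriminant and class number $h$, and put $x=j(\cO_K)$. By (\ref{eq:size}) and (\ref{eq:mean}), $|x|$ exceeds the sum of the absolute values of its other conjugates. Hence $\sum_\sigma\chi(\sigma)\sigma x\neq0$ for every character $\chi$ of $\Gal(K(x)/K)$. The conjugates of $x$ thus form a $K$-basis of $K(x)$.

By the class number formula for orders \cite[Theorem 7.24]{Cox}, there is a singular modulus $y$ with CM field $K$, whose conductor is a power of $2$, such that $m=[K(y):K(x)]$ lies in $[h,2h]$. Express the trace of $y$ to $K(x)$ in the above basis. This gives an equation over $K$, with non-zero coefficients, in $k\leq m+h$ distinct singular moduli. The solution is an isolated special point of the resulting hyperplane, because maximal special subvarieties of linear varieties are linear \cite[Section 2.3]{BK}. Since
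\[
[K(y):K]=mh\geq2k^2/9,
\]
we must have $c_1\geq2$. By (\ref{eq:mean}), the same example has $|\Delta(y)|^{1/2}\gg k^2/(\log k)^4$. In the other direction, if only the discriminant is of interest, it is enough to treat the largest one, and the exponent can be made small.

\begin{proposition}
If $N$ is a number field in Theorem \ref{thm:main}, then
\[
|\Delta(x)|^{1/2}\ll k^3[N:\IQ]\bigl(\log(3k[N:\IQ])\bigr)^6.
\]
\end{proposition}

\begin{proof}
Let $y$ be an entry of (\ref{eq:relation}) with $|\Delta(y)|$ maximal. Put $X=X(y)$, $\Theta=\log|\Delta(y)|$ and $\eta=1/(c_9k\Theta)$, with $c_9$ large. We may assume that $X/k^3$ exceeds a large constant. We claim that each other entry $z$ satisfies $t(\sigma z)>(1-\eta)X$ with $\mu_y$-probability at most $1/(2k)$.

If $y$ and $z$ have different CM fields, this follows from Lemma \ref{lem:far}. Otherwise, let $f$ and $f'\leq f$ be their conductors. The event forces $\sigma z$ to be dominant and $(1-\eta)f<f'<f$. Hence $m=f'/\gcd(f,f')>1/(2\eta)$. Two classes in the orbit (b) of Section \ref{sub:galois} with the same invariant differ by a unit of $\cO_K$. The probability is therefore at most $3/\varphi(m)\ll\eta\Theta$, which proves the claim.

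Apply Lemma \ref{lem:cramer} to the conjugates of $(x_1,\dots,x_{k'},1)$ over $N$ and to the column of $y$. The conjugates $y'$ of $y$ over $N$ have disjoint sets $\Dom(y')$, of total measure at least $1/[N:\IQ]$. On at least half of each of these sets, $g_i\geq\eta X$ by (\ref{eq:size}). Thus $\eta X/[N:\IQ]\ll k^2\Theta^5$, and the proposition follows.
\end{proof}

\end{document}
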